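\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[$\SL_2(\Z)$-tilings and diagrams of rectangles]
{$\SL_2(\Z)$-tilings of the torus, wild tilings and\\ diagrams of rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify all $\SL_2(\Z)$-tilings, without assuming positivity or tameness.
A tiling corresponds to a diagram of rectangles with two-coloured sides,
a nonnegative integer for each monochrome rectangle, and a unimodular matrix.
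For given periods there are finitely many diagrams, so the doubly antiperiodic
tilings form finitely many explicit polynomial families.
We estimate the number and the size of these families, and we show that
$\SL_2(\Z)$-tilings can simulate Wang tiles.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$\SL_2$-tiling} is an integer matrix $\A=(a_{i,j})_{i,j\in\Z}$ whose
adjacent $2\times2$-minors are all equal to $1$.
The notion was introduced in \cite{ARS,BeRe} as an extension of Coxeter's frieze
patterns \cite{Cox}.
The model for classification results in this subject is the theorem of Conway and
Coxeter \cite{CoCo}: \emph{positive integer friezes of width $n-3$ correspond
bijectively to triangulations of an $n$-gon}.

A tiling is \emph{$(n,m)$-antiperiodic}, or is a tiling of the torus, if
$$
a_{i,j+n}=a_{i+m,j}=-a_{i,j}\qquad\text{for all } i,j.
$$
Morier-Genoud, Ovsienko and Tabachnikov \cite{MOT} classified the tilings of the
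torus that have a positive $m\times n$ fundamental rectangle.
These correspond to triples $(q,q',M)$.
Here $q$ and $q'$ count the triangles at the vertices of a triangulated $n$-gon and
of a triangulated $m$-gon, and
$M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is a positive
unimodular matrix with $q_0<b/a$ and $q'_0<c/a$.

This theorem has been extended in several directions.
Positive tilings of the plane were classified in \cite{BHJ}, and those with a
translational symmetry in \cite{BBFT}.
Short \cite{Sho} replaced positivity by the weaker condition of \emph{tameness},
the vanishing of the adjacent $3\times3$-minors: tame tilings correspond to pairs of
paths in the Farey graph.
His theorem has analogues over other rings \cite{SSZ}, for other values of the
minors \cite{KSSZ}, and for $\SL_k$ \cite{PS}.
All of these results concern tame tilings.

\begin{figure}[hbtp]
$$
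\begin{array}{rrrrrr|rrrrrr}
\cdots&0&-1&1&0&-1&0&1&-1&0&1&\cdots\\
\cdots&1&0&-1&1&0&-1&0&1&-1&0&\cdots\\
\cdots&0&1&0&-1&1&0&-1&0&1&-1&\cdots\\
\cdots&-1&0&1&0&-1&1&0&-1&0&1&\cdots\\
\cdots&1&-1&0&1&0&-1&1&0&-1&0&\cdots
\end{array}
$$
\caption{Five rows of a wild $(5,5)$-antiperiodic tiling.
The upper left $3\times3$-minor equals $1$.}
\label{WildFig}
\end{figure}

The remaining tilings are called \emph{wild}; see Figure~\ref{WildFig}.
Examples appear in \cite{BeRe}, and Cuntz \cite{Cun} introduced a graph whose paths
are the wild friezes.
Eickhoff \cite{Eic} describes these friezes as sequences of tame friezes with common
rows, determines the components of Cuntz's graph, and shows that every finite
directed graph occurs as an induced subgraph for a large enough width.
Zabolotskii \cite{Zab} finds the maximal density of wild entries.
He also announces a model for arbitrary tilings based on the Farey graph; Eickhoff
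refers to his slides on Farey surfaces.
We have not seen a written account of that model and do not compare it with ours.

This paper assumes neither positivity nor tameness. Its results are as follows.

We classify all tilings of the plane (Theorem~\ref{MainThm}).
The two triangulations are replaced by one \emph{diagram}, which consists of a
pattern of signs and a set of rectangles that overlap only crosswise.
The definition of a diagram involves no arithmetic.
Once the diagram is chosen, the remaining parameters are free, and every entry is
given by an explicit formula.

In particular, we classify all tilings of the torus (Theorem~\ref{TorusThm}).
For each $(n,m)$ they form a finite disjoint union of polynomial families.
Wild tilings occur exactly when $n,m\geq5$.
For $n,m\geq6$ the logarithm of the number of families has order $nm$, and the
number of tilings with entries bounded by $N$ is $O(N^{nm/4})$.
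This exponent is attained for infinitely many $(n,m)$ (Theorem~\ref{CountThm}).

Finally, it is undecidable whether periodic partial data can be completed to a
tiling (Theorem~\ref{WangThm}).
We do not obtain a closed formula for the number of diagrams.
The last two theorems indicate why nothing as simple as a pair of polygons should be
expected in the wild case.

\section{$\SL_2$-tilings}

This section collects the local properties of tilings that we need.

\subsection{Tame and wild tilings}\label{TameSec}
A tiling is tame if and only if it has rank $2$; see \cite{BeRe}.
An adjacent $3\times3$-minor vanishes if its central entry is nonzero.
If the central entry is zero, the minor is the sum of its four corner entries;
see \cite{Zab}.

\subsection{Signs}
Rows are numbered downwards and columns to the right.
A \emph{cell} is a unit square $f=[i,i+1]\times[j,j+1]$ with $i,j\in\Z$.
We write $A_f$ for the $2\times2$-matrix of the entries at its vertices, and $|A_f|$
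for the matrix of their absolute values.

\begin{defn}
A \emph{sign pattern} is a map $\sigma:\Z^2\to\{-1,0,1\}$ whose values
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ on every cell satisfy
$ad=bc\neq0$ or $ad-bc=1$.
\end{defn}

The signs of the entries of a tiling form a sign pattern.
Two zeros of a sign pattern are never adjacent in a row or a column.
A cell is \emph{special} if it has two zeros, and \emph{ordinary} otherwise.

For an ordinary cell $f$, let $\alpha_f$ be the product of the two signs in a column
of $f$ without zeros.
Let $\beta_f$ be the product of the two signs in a row without zeros.
Neither depends on the choice.
Each of the products $ad$, $bc$ of signs is $0$ or $\alpha_f\beta_f$.
Hence every matrix $A$ with the signs of $f$ satisfies
\begin{equation}\label{DetEq}
\det A=\alpha_f\beta_f\det|A|.
\end{equation}

\subsection{Words}
Let $\M$ be the monoid of matrices in $\SL_2(\Z)$ with nonnegative entries.
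It is freely generated by the two \emph{letters}
$$
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
R=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
$$
Words in these letters were already used to express entries of tilings
in~\cite{ARS}.
If $X$ is a letter, $\bar X$ denotes the other one.
Put $u_L=(1,0)$, $u_R=(0,1)$, $v_L=(0,1)^T$ and $v_R=(1,0)^T$. Then
\begin{equation}\label{UVEq}
\begin{array}{lll}
u_XX=u_X,\qquad&u_{\bar X}X=(1,1),\qquad&u_Xv_X=0,\\[2pt]
Xv_X=v_X,&Xv_{\bar X}=(1,1)^T,&u_Xv_{\bar X}=1.
\end{array}
\end{equation}
Let $E_1=\Id$ and $E_{-1}=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
By (\ref{DetEq}), every ordinary cell of a tiling has a unique \emph{word}
$W_f\in\M$ such that
\begin{equation}\label{WordEq}
|A_f|=E_{\alpha_f}W_fE_{\beta_f}.
\end{equation}

\section{Diagrams of rectangles}

We now define the objects that replace triangulations.
A sign pattern $\sigma$ is fixed throughout the section.

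\subsection{Admissible rectangles}
A \emph{rectangle} is a product $Q=I\times J$ of closed intervals of positive length
with integer endpoints.
The intervals may be unbounded, so $Q$ has between zero and four sides.
The lengths of $I$ and $J$ are its \emph{height} and \emph{width}.

Suppose that $Q$ is not a special cell and that $\sigma$ has no zeros in $Q$ except
possibly at corners.
Then all cells of $Q$ are ordinary.
Adjacent cells of $Q$ share two nonzero signs, so $\alpha$ is constant along each row
of cells of $Q$, and $\beta$ along each column.
We \emph{colour} each side of $Q$ by a letter, using the cells along that side:
$$
\begin{array}{c|cc}
&\text{top}&\text{bottom}\\\hline
\alpha=1&L&R\\
\alpha=-1&R&L
\end{array}
\qquad\qquad
\begin{array}{c|cc}
&\text{left}&\text{right}\\\hline
\beta=1&R&L\\
\beta=-1&L&R
\end{array}
$$
An endpoint of $I$ or $J$ has the colour of the corresponding side.

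\begin{defn}
Such a rectangle is \emph{admissible} if, at each corner, $\sigma$ vanishes exactly
when the two sides meeting there have the same colour.
Special cells are also declared admissible; they are not coloured.
A coloured rectangle is \emph{monochrome} if it has at least one side and all its
sides have the same colour.
\end{defn}

A special cell lies in no other admissible rectangle.
A coloured rectangle of height~$1$ or width~$1$ has sides of both colours.

\subsection{Chains}
Let $Q=I\times J$ and $Q'=I'\times J'$ be distinct coloured admissible rectangles,
and let $X$ be a letter.
We write $Q\xrightarrow{X}Q'$ if the following conditions hold:
\begin{enumerate}
\item $I\subseteq I'$ and $J\supseteq J'$;
\item an endpoint of $I$ is an endpoint of $I'$ if and only if its colour is $X$;
\item an endpoint of $J'$ is an endpoint of $J$ if and only if its colour is $X$.
\end{enumerate}
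A common endpoint has the same colour in both rectangles.
Since $Q\neq Q'$, some endpoint in (2) or (3) is not common, so $X$ is determined
by $Q$ and $Q'$.

\begin{defn}
A \emph{diagram} $D=(\sigma,\D)$ is a sign pattern together with a set $\D$ of
admissible rectangles, such that the members of $\D$ containing any given cell form
a finite chain
\begin{equation}\label{ChainEq}
Q_0\xrightarrow{X_1}Q_1\xrightarrow{X_2}\cdots\xrightarrow{X_r}Q_r,
\qquad r\geq0,
\end{equation}
in which $Q_0$ has height $1$ and $Q_r$ has width $1$.
\end{defn}

\begin{rem}
The definition is suggested by the Farey graph picture of \cite{MOT,Sho}.
For a tame tiling, a rectangle records an edge of the Farey graph that separates a
piece of one path from a piece of the other.
The colours tell at which end of the edge each piece starts and stops.
The rectangles still make sense for wild tilings because zeros occur only at their
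corners.
Rectangles ordered by crossing also appear in the theory of veering triangulations
\cite{Gue}.
\end{rem}

\section{The main theorem}

We state the classification and its consequences for the torus here.
The proofs occupy Sections~\ref{ProofSec} and~\ref{TorusSec}.

\subsection{Classification}
A \emph{triple} $(D,t,M)$ consists of a diagram $D=(\sigma,\D)$, an arbitrary
function $t$ from the monochrome rectangles of $\D$ to $\Z_{\geq0}$, and a matrix
$M\in\M$.
The matrix is arbitrary if the whole plane $\R^2$ belongs to $\D$, and is the
identity otherwise.
For $Q\in\D$ put
$$
Y_Q=
\begin{cases}
X^{t(Q)}&\text{if $Q$ is monochrome of colour $X$},\\
M&\text{if }Q=\R^2,\\
\Id&\text{otherwise}.
\end{cases}
$$
To an ordinary cell $f$ with chain (\ref{ChainEq}) we assign the word
\begin{equation}\label{ProdEq}
W_f=Y_{Q_0}X_1Y_{Q_1}X_2\cdots X_rY_{Q_r}.
\end{equation}

\begin{thm}\label{MainThm}
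For every triple $(D,t,M)$ there is exactly one $\SL_2$-tiling with signs $\sigma$
whose words are given by (\ref{ProdEq}).
This defines a bijection between the set of triples and the set of all
$\SL_2$-tilings, tame or wild.
\end{thm}

The entries are read off from (\ref{WordEq}) and (\ref{ProdEq}).

\begin{rem}
If an ordinary cell contains a zero, its word is a power of one letter.
The entry opposite to the zero is then, up to sign, the length of the word.
By Section~\ref{TameSec}, the tame tilings with a given diagram are therefore cut
out by affine linear equations in $t$.
\end{rem}

\begin{rem}
An integer frieze, tame or wild, extends to a tiling by continuing with constant
diagonals $0,-1,0,1,\dots$ on both sides.
The resulting tilings are characterized by a condition on $\sigma$.
So Theorem~\ref{MainThm} also classifies all integer friezes.
\end{rem}

\subsection{Tilings of the torus}
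Fix $n,m\geq2$, and let $\Lambda=m\Z\times n\Z$.
A diagram is \emph{toric} if $\sigma$ is $(n,m)$-antiperiodic and $\D$ is
$\Lambda$-invariant.
Let $d=d(D)$ be the number of its monochrome rectangles modulo $\Lambda$.

\begin{thm}\label{TorusThm}
The $(n,m)$-antiperiodic $\SL_2$-tilings are in bijection with the triples
$(D,t,M)$ in which $D$ is toric and $t$ is $\Lambda$-invariant.
There are finitely many toric diagrams.
The tilings with diagram $D$ are parametrized bijectively by
$\Z_{\geq0}^d\times\M$ if $\R^2\in\D$, and by $\Z_{\geq0}^d$ otherwise.
Their entries are polynomials of degree at most $1$ in each value of $t$ and in the
entries of $M$.
\end{thm}

Let $T(N)$ be the number of $(n,m)$-antiperiodic tilings whose entries are at most
$N$ in absolute value.

\begin{thm}\label{CountThm}
\begin{enumerate}
\item[(i)] Wild $(n,m)$-antiperiodic tilings exist if and only if $n,m\geq5$.
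\item[(ii)] For $n,m\geq6$, the number of toric diagrams lies between $3^{nm/9}$ and
$C^{nm}$, where $C$ is an absolute constant.
\item[(iii)] For fixed $n,m\geq6$ and $N\to\infty$, one has
$$
N^{(n-3)(m-3)/4}\ll T(N)\ll N^{nm/4}.
$$
If moreover $n\equiv m\equiv2\pmod 4$, then
$$
T(N)=8(2N)^{nm/4}+O(N^{nm/4-1}),
$$
and the tame tilings contribute only to the error term.
\end{enumerate}
\end{thm}

\subsection{Examples}
The first two examples show how the classical triangulations appear in a diagram.

\begin{ex}
Extend a Conway--Coxeter frieze antiperiodically, so that $a_{i,j}=0$ exactly when
$n$ divides $j-i$.
The admissible rectangles in the strip $0\leq j-i\leq n$ are
$[i,j]\times[j,i+n]$ with $i<j<i+n$, and none is monochrome.
Regard such a rectangle as the chord $ij$ of an $n$-gon.
The members of $\D$ in the strip are the sides and diagonals of the triangulation.
\end{ex}

\begin{ex}
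Suppose that a tiling of the torus is positive on $[0,m-1]\times[0,n-1]$, as in
\cite{MOT}.
The bands $[i,i']\times\R$ of $\D$ with $0\leq i<i'\leq m-1$ are the sides and
diagonals of the triangulated $m$-gon.
The vertical bands give the $n$-gon in the same way.
The remaining data spell the matrix formed by the four corners of the positive
rectangle.
For the $4\times5$ example of \cite{MOT}, all $Y_Q$ are trivial and the chain over
$[0,1]^2$ is
\begin{multline*}
[0,1]\times\R\xrightarrow{L}[0,2]\times\R\xrightarrow{L}[0,3]\times\R
\xrightarrow{L}[0,4]\times\R\xrightarrow{R}\R^2\\
\xrightarrow{L}\R\times[0,5]\xrightarrow{R}\R\times[0,4]\xrightarrow{R}\R\times[0,1].
\end{multline*}
It gives the upper left block
$L^3RLR^2=\left(\begin{smallmatrix}2&5\\7&18\end{smallmatrix}\right)$.
\end{ex}

\begin{ex}\label{BREx}
Bergeron and Reutenauer \cite{BeRe} observed that one obtains a tiling by putting
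$$
a_{2k,2l}=0,\qquad a_{2k,2l+1}=-a_{2k+1,2l}=(-1)^{k+l}
$$
and choosing the entries $z=a_{2k+1,2l+1}$ arbitrarily.
Consider the $2\times2$ square centred at such an entry.
If $z=0$, it consists of four special cells.
If $z\neq0$, its two horizontal and two vertical halves belong to $\D$.
If $|z|\geq2$, the square itself also belongs to $\D$; it is monochrome, with
$t=|z|-2$.
For $n\equiv m\equiv2\pmod4$ this gives $(n,m)$-antiperiodic tilings with $nm/4$ free
entries.
\end{ex}

\section{Proof of Theorem~\ref{MainThm}}\label{ProofSec}

Transposition exchanges rows and columns, $\alpha$ and $\beta$, and $L$ and $R$.
It also reverses chains.
So each statement proved below for columns holds for rows as well.

\subsection{The construction}
Fix a triple.
For a special cell $f$, let $B_f$ be the matrix of the values of $|\sigma|$.
For an ordinary cell, let $B_f=E_{\alpha_f}W_fE_{\beta_f}$, with $W_f$ defined by
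(\ref{ProdEq}), and write $Q_k=I_k\times J_k$ for the members of its chain.
The rows of $E_{\alpha_f}$ are the vectors $u_X$ for the colours of the top and the
bottom of $Q_0$.
The columns of $E_{\beta_f}$ are the vectors $v_X$ for the colours of the left and
right sides of $Q_r$.

Let $j$ be one of the two columns of an ordinary cell $f$, and let $v=v_X$ be the
corresponding column of $E_{\beta_f}$.
Let $k$ be the least index such that $j$ is an endpoint of $J_k$.
Then $j$ is an endpoint of colour $X$ of each of $J_k,\dots,J_r$.
Therefore $X_{k+1}=\dots=X_r=X$, the matrices $Y_{Q_k},\dots,Y_{Q_r}$ are powers of
$X$, and $X_k=\bar X$ if $k>0$.
By (\ref{UVEq}),
\begin{equation}\label{KeyEq}
\text{all letters of }\,Y_{Q_k}X_{k+1}\cdots Y_{Q_r}\,\text{ fix }v,
\qquad\text{and}\qquad X_kv=(1,1)^T\ \text{ if }k>0.
\end{equation}

\begin{lem}\label{GlueLem}
If two cells $f$ and $f'$ share a side, then $B_f$ and $B_{f'}$ agree on that side,
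and they vanish there exactly where $\sigma$ does.
\end{lem}

\begin{proof}
Let the common side lie on column $j$.
If $f$ is ordinary, the members of $\D$ containing both cells are
$Q_0,\dots,Q_{k-1}$, with $k$ as above.

Suppose that such members exist.
Then both cells are ordinary, and these rectangles form the initial part of both
chains, in the same order.
Also $\alpha_f=\alpha_{f'}$, since both cells lie in $Q_0$.
By (\ref{KeyEq}), the column $j$ of each of $B_f$ and $B_{f'}$ equals
$$
E_{\alpha_f}Y_{Q_0}X_1\cdots Y_{Q_{k-1}}(1,1)^T .
$$
Its entries are positive.
The signs at these two points are nonzero, because the points are not corners of
$Q_0$.

Suppose now that no member of $\D$ contains both cells.
If $f$ is ordinary, then $k=0$, and the column $j$ of $B_f$ is $E_{\alpha_f}v_X$.
Its entries are the numbers $u_{X'}v_X$, where $X'$ and $X$ are the colours meeting
at a corner of $Q_0$.
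By admissibility and (\ref{UVEq}), they are the values of $|\sigma|$.
If $f$ is special, the same holds by definition.
This applies to $f'$ too.
\end{proof}

Thus the matrices $B_f$ fit together into an array $(b_{i,j})$.
Put $a_{i,j}=\sigma(i,j)\,b_{i,j}$; this array has signs $\sigma$.
On a special cell its determinant is $1$, by the definition of a sign pattern.
On an ordinary cell, $\det B_f=\alpha_f\beta_f$, so the determinant is $1$ by
(\ref{DetEq}).
We have constructed a tiling with the required signs and words.
It is unique, because the signs and words determine every $A_f$.

\subsection{From tilings to triples}
Now let $\A$ be any tiling and let $\sigma$ be its sign pattern.
Call a vector \emph{positive} if both of its coordinates are positive.

A \emph{factorization} consists of a rectangle $Q=I\times J$ that is not a special
cell, integer row vectors $x_i$ for $i\in I\cap\Z$, and integer column vectors $y_j$
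for $j\in J\cap\Z$, subject to three conditions:
\begin{enumerate}
\item[(F1)] $|a_{i,j}|=x_iy_j$ on $Q$;
\item[(F2)] the vectors at the endpoints of $I$ and $J$ are standard basis vectors,
and all the others are positive;
\item[(F3)] $\det(x_i,x_{i+1})=\alpha_g$ and $\det(y_j,y_{j+1})=\beta_g$ for each
cell $g=[i,i+1]\times[j,j+1]$ of $Q$.
\end{enumerate}
By (F1) and (F2), zeros occur only at corners of $Q$.
So the cells of $Q$ are ordinary and (F3) makes sense.

The rectangle of a factorization is admissible.
Indeed, if $i$ is its top row, then $x_i$ is a basis vector and $x_{i+1}$ is
nonnegative.
So $\det(x_i,x_{i+1})$ is $1$ if $x_i=(1,0)$, and is $-1$ if $x_i=(0,1)$.
By (F3), this says that $x_i=u_X$, where $X$ is the colour of the top side.
In the same way, the vector on any side of colour $X$ is $u_X$ or $v_X$.
The condition at the corners now follows from (F1) and (\ref{UVEq}).

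A \emph{cut} of an ordinary cell $f$ is a decomposition $W_f=UV$ with $U,V\in\M$.
A factorization restricts to a cut of each of its cells $f$: the two vectors $x$ are
the rows of $E_{\alpha_f}U$, and the two vectors $y$ are the columns of
$VE_{\beta_f}$.

\begin{lem}\label{ExtLem}
Every cut of an ordinary cell is the restriction of exactly one factorization.
\end{lem}

\begin{proof}
Let $f=[i_0,i_0+1]\times[j_0,j_0+1]$ and $W_f=UV$.
For all $i,j\in\Z$ define integer vectors $x_i$ and $y_j$ by
\begin{equation}\label{XYEq}
x_i\,VE_{\beta_f}=\bigl(|a_{i,j_0}|,\,|a_{i,j_0+1}|\bigr),\qquad
E_{\alpha_f}U\,y_j=\bigl(|a_{i_0,j}|,\,|a_{i_0+1,j}|\bigr)^T .
\end{equation}
Let $J$ extend from $[j_0,j_0+1]$ in each direction up to the first index for which
$y_j$ is not positive, or indefinitely if there is none.
Define $I$ likewise.
Conditions (F1) and (F2) force these choices, which proves uniqueness.

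For existence, we first move to the right of $f$ along its row of cells.
The vector $y_{j_0+1}$ is nonnegative and primitive, so it is positive or is a basis
vector.
Suppose that $y_j$ is positive and that the cell ending at column $j$ is ordinary,
with $\alpha=\alpha_f$.
The two entries in column $j$ are nonzero.
So the next cell $g$ is ordinary and $\alpha_g=\alpha_f$.
By (\ref{DetEq}) and (\ref{XYEq}), $\det(y_j,y_{j+1})=\beta_g=\pm1$.
The coordinates of $y_{j+1}$ cannot have strictly opposite signs, since this
determinant would then be at least $2$ in absolute value.
They cannot both be nonpositive, since $E_{\alpha_f}Uy_{j+1}$ is nonnegative and
nonzero.
So $y_{j+1}$ is again positive or a basis vector.

The other three directions are alike.
This proves (F2).
It also proves (F1) and (F3) on the row and the column of cells through $f$.

We treat the other cells of $I\times J$ by induction on the distance from $f$.
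Suppose, for instance, that $g=[i,i+1]\times[j,j+1]$ with $i>i_0$ and $j>j_0$, and
that (F1) and (F3) hold on its left and upper neighbours.
The vectors $x_i$ and $y_j$ are positive.
So the top row and the left column of $g$ have no zeros.
Hence $g$ is ordinary, it has the same $\alpha$ as its left neighbour, and it has
the same $\beta$ as its upper neighbour.
This is (F3) for $g$.
Now $|A_g|$ and the matrix of the four products $xy$ have the same determinant
$\alpha_g\beta_g$, the same top row and the same left column.
Their upper left entry is nonzero, so they are equal.
\end{proof}

\begin{lem}\label{StepLem}
Let $W_f=UXV$, where $X$ is a letter.
Let $Q$ and $Q'$ be the rectangles of the cuts $U\cdot XV$ and $UX\cdot V$.
Then either $Q\xrightarrow{X}Q'$, or $Q=Q'$ and this rectangle has no side of colour
$\bar X$.
\end{lem}

\begin{proof}
By (\ref{XYEq}), the vectors of the two cuts satisfy $x'_i=x_iX$ and $y_j=Xy'_j$.
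Multiplication by $X$ preserves positivity, so $I\subseteq I'$ and $J\supseteq J'$.
At an endpoint $i$ of $I$ of colour $X'$ we have $x'_i=u_{X'}X$.
By (\ref{UVEq}), this is a basis vector if $X'=X$, and is positive otherwise.
So $i$ is an endpoint of $I'$ exactly when $X'=X$.
The endpoints of $J'$ are treated in the same way.
\end{proof}

Let $\D$ consist of the special cells and the rectangles of all factorizations.
By Lemma~\ref{ExtLem}, the members of $\D$ containing an ordinary cell $f$ are the
rectangles of the cuts of $f$.
List these cuts from left to right in the word $W_f$.
The first rectangle has height $1$, since $U=\Id$, and the last has width $1$.
By Lemma~\ref{StepLem}, equal rectangles are consecutive in the list, and deleting
repetitions leaves a chain (\ref{ChainEq}).
So $(\sigma,\D)$ is a diagram.

For $Q$ in this chain, let $Y_{Q,f}$ be the subword of $W_f$ between the first and
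the last cut with rectangle $Q$.
It does not depend on $f\subset Q$.
Indeed, for each cell of $Q$, these cuts correspond bijectively to the
factorizations with rectangle $Q$.
Suppose that two such factorizations restrict to cuts of $f$ with $U'=UY$.
Then $x'_i=x_iY$ for all $i\in I\cap\Z$, by (\ref{XYEq}).
So their restrictions to every other cell of $Q$ differ by the same $Y$.
The word $Y_{Q,f}$ is the longest $Y\in\M$ that arises in this way.

By Lemma~\ref{StepLem}, this word is a power of $X$ if $Q$ is monochrome of colour
$X$, and is empty if $Q$ has sides of both colours.
It therefore defines $t$ and $M$.
Formula (\ref{ProdEq}) holds by construction, so $\A$ is the tiling of this triple.

\subsection{Uniqueness of the triple}
Let $\A$ be constructed from a triple $(D,t,M)$.
Every cut of an ordinary cell $f$ has the form
$$
U=Y_{Q_0}X_1\cdots X_kY,\qquad V=Y'X_{k+1}\cdots Y_{Q_r},\qquad YY'=Y_{Q_k}.
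$$
We claim that its rectangle is $Q_k$.

Let $g$ be a cell of $Q_k$ in the same row of cells as $f$.
Passing from neighbour to neighbour as in Lemma~\ref{GlueLem}, we see that the chain
of $g$ also begins with $Q_0,\dots,Q_k$.
So $W_g=UV_g$, where $V_g$ is the rest of the product (\ref{ProdEq}) for $g$.
For a column $j$ of $g$, formula (\ref{XYEq}) gives $y_j=V_gv$, where $v$ is the
corresponding column of $E_{\beta_g}$.
Apply (\ref{KeyEq}) to $g$.
If $j$ is an endpoint of $J_k$, then $y_j=v$ is a basis vector.
Otherwise $y_j$ is the image of $(1,1)^T$ under an element of $\M$, so it is
positive.
Hence $J=J_k$, and similarly $I=I_k$.

The triple associated with $\A$ in the previous subsection is therefore $(D,t,M)$.
This completes the proof of Theorem~\ref{MainThm}. \qed

\section{Tilings of the torus}\label{TorusSec}

This section contains the proofs of Theorems~\ref{TorusThm} and~\ref{CountThm}.

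\subsection{Finiteness}
The bijection of Theorem~\ref{MainThm} commutes with translations.
Replacing $\A$ by $-\A$ changes only $\sigma$, to $-\sigma$.
This gives the first statement of Theorem~\ref{TorusThm}.

Let $Q=I\times J$ belong to a toric diagram.
The interval $I$ is not a half-line, since otherwise some cell would lie in
infinitely many translates of $Q$.
If $I$ is bounded, its length is at most $m$.
Otherwise $Q$ and its translate by $m$ rows would share a cell without being
comparable in its chain.
The same applies to $J$, with $n$ in place of $m$.

So every member of $\D$ is a bounded rectangle of size at most $m\times n$, a
horizontal band of height at most $m$, a vertical band of width at most $n$, or the
plane.
There are finitely many of these modulo $\Lambda$, and hence finitely many toric
diagrams.
Distinct $\Lambda$-translates of a rectangle have no common cell.
Thus each parameter occurs at most once in (\ref{ProdEq}).
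Since $X^t$ is affine in $t$, Theorem~\ref{TorusThm} follows. \qed

\subsection{Existence of wild tilings}\label{InsertSec}
Let $\A$ be a wild $(n,m)$-antiperiodic tiling, and suppose that a nonzero adjacent
$3\times3$-minor is centred on row $i$.
For each $j$, unimodularity gives a unique integer $p_j$ such that
$$
a_{i-1,l}+a_{i+1,l}=p_j\,a_{i,l}\qquad\text{for }l=j,\,j+1.
$$
The sequence $(p_j)$ is $n$-periodic.
It is not constant, since the three rows are independent.
So it jumps at least twice per period.
As $p_{j-1}=p_j$ whenever $a_{i,j}\neq0$, row $i$ has at least two zeros per period.

The two neighbours of a zero in a row are $1$ and $-1$, in some order.
Hence $n\geq4$.
For $n=4$ the row would be $\dots,0,1,0,-1,0,1,\dots$, which is not $4$-antiperiodic.
So $n\geq5$, and likewise $m\geq5$.

For the converse we use the usual operation of \emph{insertion}.
Between columns $j$ and $j+1$, for all $j$ in one class modulo $n$, insert their sum.
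The result is an $(n+1,m)$-antiperiodic tiling that contains the old one as a
submatrix.
Rows can be inserted in the same way.
Insertions into the tiling of Figure~\ref{WildFig} give tilings of rank at least $3$
for all $n,m\geq5$.
This proves Theorem~\ref{CountThm}\,(i).

\subsection{The number of diagrams}
Let $n,m\geq6$.
Let $n'\leq n$ and $m'\leq m$ be the largest integers congruent to $2$ modulo $4$.
Then $n'\geq\max(n-3,2n/3)$, and similarly for $m'$.
Example~\ref{BREx} gives $(n',m')$-antiperiodic tilings with $n'm'/4$ free entries,
and with $3^{n'm'/4}$ different sign patterns.
Insertions make them $(n,m)$-antiperiodic.
They keep distinct tilings and distinct sign patterns distinct, and they increase
the largest absolute value of an entry by a bounded factor.
This proves the lower bounds in (ii) and (iii).

For the upper bound in (ii), call a set of bounded intervals with integer endpoints
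\emph{laminar} if any two are nested or have disjoint interiors.
An $n$-periodic laminar set has at most $2n$ members per period.
It is determined by the numbers of members that start and end at each point, as one
sees by matching parentheses.
So there are $e^{O(n)}$ such sets.

In a diagram, two rectangles with a common cell have nested intervals $I$ and nested
intervals $J$.
Each of the following therefore gives a periodic laminar set: the horizontal bands,
the vertical bands, the top sides of bounded rectangles on a given row, and their
left sides on a given column.
Together with $\sigma$ and the presence or absence of $\R^2$, these data can be
chosen in $e^{O(nm)}$ ways.

It remains to pair the top sides with the left sides.
Suppose that $k_z$ top sides and $l_z$ left sides start at the point $z$.
The bounded rectangles with upper left corner $z$ belong to one chain.
They therefore form a subset of a monotone path in a $k_z\times l_z$ array, which
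leaves at most $4^{k_z+l_z}$ possibilities.
The sum of $k_z+l_z$ over the torus is at most $4nm$.
This proves (ii).

\subsection{The number of parameters}
Let $D$ be a toric diagram.
Suppose that $h$ rows of cells and $w$ columns of cells of the torus contain no
zeros.

\begin{lem}\label{ParLem}
One has $d(D)\leq\frac14(m-h)(n-w)+\frac12(h+w)$.
\end{lem}

\begin{proof}
A bounded monochrome rectangle has height and width at least $2$, and its four
corners are zeros.
Its four corner cells are distinct on the torus, and each contains exactly one zero.
Such a cell determines the rectangle, because the two sides issuing from that zero
end at the next zeros in its row and its column.
At most $(m-h)(n-w)$ cells contain a zero.
This accounts for the first term.

A monochrome horizontal band has two distinct extreme rows of cells, and they
contain no zeros.
Suppose that a row of cells is extreme for two such bands.
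Then the bands are nested and share a side, of colour $X$ say.
All arrows between them in a chain keep this side, so they are labelled $X$.
These arrows also keep the other side of the smaller band, which has colour $X$ too.
So the two bands coincide.
Hence there are at most $h/2$ monochrome horizontal bands, and at most $w/2$
vertical ones.
\end{proof}

We now prove the rest of (iii).
For $f\subset Q$ we have $Y_Q\leq W_f$ entry by entry.
So in a tiling counted by $T(N)$, the values of $t$ and the entries of $M$ are at
most $N$.
Since $M\in\M$ is determined by $M(1,1)^T$, there are $O(N^2)$ choices of $M$.
The diagram $D$ thus contributes $O(N^e)$ tilings, where $e=d+2$ if $\R^2\in\D$, and
$e=d$ otherwise.

If $\R^2\in\D$, there are no zeros, and $e\leq(n+m)/2+2<nm/4$ for $n,m\geq6$.
In general, the bound in Lemma~\ref{ParLem} is affine in each of $h\in[0,m]$ and
$w\in[0,n]$.
Its values at the four corners are $nm/4$, $m/2$, $n/2$ and $(n+m)/2$.
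Hence $e\leq nm/4$, which gives the upper bound for $T(N)$.

If $e=nm/4$, then $h=w=0$, and every cell is a corner cell of exactly one bounded
monochrome rectangle.
In particular every cell contains a zero, so these rectangles are $2\times2$
squares.
They tile the plane.
No corner of one lies in the middle of a side of another, because corners are zeros.
So the zeros form a coset of $2\Z^2$.
The four neighbours of a zero are determined by any one of them.
Hence the tiling is that of Example~\ref{BREx}, up to translation and sign.

Let $n\equiv m\equiv2\pmod4$.
The four cosets and two signs give eight sets of $(2N+1)^{nm/4}$ tilings each.
Two of them meet only where all free entries vanish.
The diagrams with $e<nm/4$ contribute $O(N^{nm/4-1})$.
Finally, in each of the eight sets, tameness imposes a nontrivial linear relation on
the free entries, by Section~\ref{TameSec}.
This completes the proof of Theorem~\ref{CountThm}. \qed

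\section{$\SL_2$-tilings and Wang tiles}

Diagrams are defined by two-dimensional matching rules.
The following theorem shows that rules of this kind are inherent in the problem.

\begin{thm}\label{WangThm}
No algorithm decides, given a doubly periodic sign pattern and a doubly periodic
partial array of integers, whether some $\SL_2$-tiling has these signs and these
entries.
The same is true if the tiling is required to be doubly periodic.
\end{thm}

Recall that Wang tiles are unit squares with coloured edges, to be placed by
translation so that adjacent colours match.
It is undecidable whether a finite set of Wang tiles can tile the plane \cite{Ber},
and whether it can do so doubly periodically \cite{GK}.
We reduce these two problems to ours.

\subsection{Blocks}
Fix $K\geq1$ and put $\ell=2K+2$.
A \emph{signal} is a sequence $x=(x_1,\dots,x_K)$ with all terms in $\{1,2\}$ or all
terms in $\{-1,-2\}$.
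Put $x^*=(-x_K,\dots,-x_1)$ and $s_r(x)=x_1+\dots+x_r$.
Define integer vectors $w_0(x),\dots,w_\ell(x)$ by
$$
w_0=(0,-1),\qquad w_{2r+1}=(1,s_r),\qquad
w_{2r}=\frac{w_{2r-1}+w_{2r+1}}{x_r},\qquad w_\ell=(0,1).
$$
Then $\det(w_j,w_{j+1})=1$.
The first coordinates of these vectors form the sequence
$$
\delta(x)=(0,\,1,\,2/x_1,\,1,\dots,1,\,2/x_K,\,1,\,0).
$$
For $0<j<\ell$ write $w_j=\delta_j\cdot(1,\theta_j)$.
The slopes $\theta_j$ are strictly monotone in $j$, and $|\theta_j|\leq2K$.
Moreover $\theta_j(x^*)=\theta_{\ell-j}(x)-s_K(x)$.

A \emph{block} is an integer matrix indexed by $[0,\ell]^2$ with unimodular cells.
We say that its top, bottom, left or right side \emph{carries} $x$ if that side is
$\delta(x)$, $-\delta(x)$, $-\delta(x)$ or $\delta(x)$, respectively.

For $k\in\Z$, let $G(x,y,k)$ have entries $\det\bigl(w_i(y),S^kw_j(x)\bigr)$, where
$S(a,b)=(a,a+b)$.
It is a block, by the Pl\"ucker relation.
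It carries $x$ on the top and bottom, and $y$ on the left and right.
Its interior entries are
\begin{equation}\label{BlockEq}
\delta_i(y)\,\delta_j(x)\,\bigl(k+\theta_j(x)-\theta_i(y)\bigr).
\end{equation}

We use three types of sign patterns for blocks:
\begin{itemize}
\item a \emph{crossing} has the signs of $G(x,y,k)$ with $k>4K$;
\item a \emph{diagonal elbow} has the signs of $G(x,x,0)$;
\item an \emph{antidiagonal elbow} has the signs of $G(x,x^*,-s_K(x))$.
\end{itemize}
By (\ref{BlockEq}), these patterns depend only on the signs of the signals.
A crossing has zeros only at the four corners.
An elbow has zeros at the corners and along the indicated diagonal.

\begin{lem}\label{BlockLem}
Consider a block of one of these types, with entries $\pm1$ at the odd positions of
its sides.
Then each side carries a signal, and the following statements hold.
\begin{enumerate}
\item[(a)] A crossing equals $G(x,y,k)$ for some $x$, $y$ and $k$.
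\item[(b)] If an elbow carries $x$ on top and $x'$ on the bottom, then its right and
left sides carry $x$ and $x'$ in the diagonal case.
They carry $(x')^*$ and $x^*$ in the antidiagonal case.
\end{enumerate}
Every pair $x,x'$ of the prescribed sign occurs in \textup{(b)}.
\end{lem}

\begin{proof}
Adding the unimodular relations of two adjacent cells shows that an entry lying
between two equal entries $\pm1$ divides $2$.
So each side carries a signal.

Let a crossing carry $x$ on top and $y$ on the left, and let $k$ be its entry
$(1,1)$.
The unimodular rule determines all other entries successively, and each step divides
by a nonzero entry.
So the block equals $G(x,y,k)$.

In an elbow, the diagonal of zeros cuts the block into two triangles.
Each triangle is determined row by row from its horizontal side, again with nonzero
divisors.
It therefore agrees with the corresponding triangle of the model block for that
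signal.
This proves (b).
Conversely, the entries next to the diagonal of zeros are $\pm1$ and are fixed by
the signs.
So triangles taken from two model blocks with the same signs fit together into a
block.
\end{proof}

\subsection{Proof of Theorem~\ref{WangThm}}
Fix a nonempty finite set of Wang tiles.
We first encode it by equations between signals.

For each site $p\in\Z^2$ and each tile $\tau$, take a variable in $\{1,2\}$.
The value $2$ means that $\tau$ is placed at $p$.
We impose two kinds of constraints.
First, exactly one variable at each site equals $2$.
Second, let $p'$ be the right or lower neighbour of $p$, and let $c$ be a colour that
some tile at $p$ can show on the common edge.
Consider the variables at $p$ whose tiles show $c$ on that edge, together with the
variables at $p'$ whose tiles do not.
We require exactly one of them to equal $2$.
The solutions are precisely the Wang tilings.

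Each constraint has the form $\xi_1+\dots+\xi_h=h+1$ with $1\leq h\leq K$, where $K$
is twice the number of tiles.
Give each variable a positive signal, located at its site, whose first term is the
variable.
Give each constraint a positive signal $x$, located at $p$, and replace the
constraint by the equations
\begin{equation}\label{SysEq}
x_r-\xi_r=0\quad(r<h),\qquad x_1+\dots+x_{h-1}+\xi_h=h+1.
\end{equation}
Each equation involves two signals at equal or adjacent sites.
No two equations involve the same pair of signals.

Next we arrange the signals in the plane.
Number their classes under translation by $4\Z^2$ by $\nu=1,\dots,\mu$.
To a signal of class $\nu$ at the site $p$, assign the \emph{loop} bounding the square
$$
p+[0,2]^2+\tfrac{\nu}{\mu+1}(1,1).
$$
Extend the sides of all loops to lines.
Different classes use different lines.
Two perpendicular lines of the same class meet at a corner of a loop of that class.
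If two signals occur in one equation, their squares differ by a vector whose
coordinates are nonzero and less than $2$ in absolute value.
So a vertical side of either loop crosses a horizontal side of the other.

Call a line positive if it contains top or right sides of loops, and negative
otherwise.
Number the horizontal lines by $a\in\Z$ and the vertical lines by $b\in\Z$, in order.
On the square $[a\ell,(a+1)\ell]\times[b\ell,(b+1)\ell]$ we prescribe the signs of
$(-1)^{a+b}$ times a block, as follows.
The top and bottom of the block carry signals with the sign of line $b$.
Its left and right sides carry signals with the sign of line $a$.
If the two lines belong to different classes, the block is a crossing.
Otherwise it is an elbow, diagonal if the lines have the same sign and antidiagonal
if not.
We also prescribe the entries $\pm1$ at the odd positions of all sides.
Because of the factor $(-1)^{a+b}$, neighbouring blocks agree on their common side
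exactly when they carry the same signal there.

By Lemma~\ref{BlockLem}, in any tiling with these data each loop carries one positive
signal $x$ along its top and right sides.
It carries $x^*$ along the other two.
Conversely, these signals can be chosen arbitrarily, as can the integer $k>4K$ at
each crossing.
On the parts of the lines outside the loops one may use the signals
$\pm(1,\dots,1)$.

It remains to impose (\ref{SysEq}).
For each equation choose, periodically, one crossing of its two loops.
Let $x$ and $y$ be the signals on the vertical and horizontal line there.
A sum of consecutive terms of a signal, and also its negative, is a difference of two
partial sums of that signal.
It is equally a difference of two partial sums of the starred signal.
So the equation can be written as
$$
\bigl(s_j(x)-s_i(y)\bigr)-\bigl(s_{j'}(x)-s_{i'}(y)\bigr)=c,\qquad (i,j)\neq(i',j'),
$$
with an integer $c$.
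By (\ref{BlockEq}), the entry $(2i+1,2j+1)$ of $G(x,y,k)$ is $k+s_j(x)-s_i(y)$.
Prescribe this entry of the block to be $9K+c$, and the entry $(2i'+1,2j'+1)$ to be
$9K$.
These two values force the equation.
Conversely, if the equation holds, they are attained for some $k\geq5K$.

The data are doubly periodic and can be computed from the set of tiles.
They can be completed to an $\SL_2$-tiling if and only if a Wang tiling exists.
They can be completed doubly periodically if and only if a doubly periodic Wang
tiling exists.
The theorem follows from \cite{Ber} and \cite{GK}. \qed

\end{document}
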